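\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cR}{\check{\mathsf{R}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Ground state and correlation functions of $\fo_N$ invariant\\ spin chains in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the zero temperature correlation functions of the integrable $\fo_N$ invariant spin chain of infinite length, for every $N\geq5$. We prove that the chain has exactly one translation invariant ground state. Its reduced density matrices, on any number of sites, are characterized by the reduced quantum Knizhnik--Zamolodchikov relations, which we solve by an explicit recurrence. The proofs require no string hypothesis, no completeness of the Bethe ansatz and no determinant formula for scalar products.
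\end{abstract}

\section{Introduction}

An integrable spin chain is compared with experiment, and with field theory, through its correlation functions in infinite volume. The Bethe ansatz describes the eigenvectors of a finite chain, and a long way separates these from the correlation functions. One has to identify the ground state, compute the expectation values of local operators in it, and control the limit of infinite length.

For models based on $\gl_2$ this has been done. Multiple integral formulas were first obtained with vertex operators \cite{JM}. They were derived from the algebraic Bethe ansatz in \cite{KMT}, using Slavnov's determinant for scalar products \cite{Sla}, and the condensation of Bethe roots needed for the limit was proved in \cite{Koz}. The same correlation functions solve a reduced quantum Knizhnik--Zamolodchikov (qKZ) equation, which leads to a recurrence on the number of sites \cite{BJMST}.

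Much less is known in higher rank. The $\fo_N$ invariant chains were introduced and diagonalized in \cite{Resh,dVK}, and their ground state energy is known from the usual assumptions on the Bethe roots. For $N=2n+1$, Liashyk, Pakuliak and Ragoucy obtained a sum formula for scalar products of Bethe vectors and a Gaudin determinant for their norms \cite{LPR}. Their later papers \cite{LPR26} treat the Bethe vectors of all classical series. The final goal stated in \cite{LPR} is the computation of correlation functions in the thermodynamic limit, and the obstacle identified there is the lack of a determinant for scalar products beyond low rank (see also \cite{PRS}).

The functional approach has also been tried. Reduced qKZ equations were derived on the lattice in \cite{AK,KNR}. They were solved for up to three sites of the $\gl_3$ chain \cite{BHN,RK} and for two sites of the $\fo_N$ chain \cite{Rib}. These works assume the analytic properties of the limit. Vertex operator formulas, available in massive regimes (see e.g.\ \cite{Koy}), assume an identification of the space of states. To our knowledge, the existence of the thermodynamic limit of the correlation functions has not been proved for the $\fo_N$ chains with $N\geq5$, nor has a solution been given for an arbitrary number of sites.

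Here we do both, without using Bethe vectors. We prove that the infinite chain has a unique translation invariant ground state, and we compute its density matrix on $m$ sites from those on $m-1$ and $m-2$ sites by one contour integral and one series of residues.

Several ingredients are borrowed. We normalize the $R$-matrix as the $S$-matrix of the $O(N)$ sigma model \cite{ZZ}; that the free energy should then vanish is the content of the inversion relation method \cite{Str,Zam}. We express local operators through the monodromy matrix as in \cite{MT}, and lemma \ref{lem:loc} is close to the quasi-locality estimates of \cite{IMP}. The positivity argument of the appendix combines reflection positivity in the form of \cite{Lieb} with the $T$-system \cite{KNS}. The new steps are the bounds uniform in the length, their use to continue the density matrices analytically, and an additional difference equation which closes the recurrence.

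The paper is organized as follows. Section \ref{s:model} defines the model, and section \ref{s:T} gives the estimates on the monodromy matrix. The ground state energy is obtained in section \ref{s:E}, see theorem \ref{thm:E}. In section \ref{s:fun} we show that every ergodic ground state yields a solution of the functional relations, see proposition \ref{prop:adm}. These relations are solved in section \ref{s:rec}, see propositions \ref{prop:Y} and \ref{prop:F}. The main result is theorem \ref{thm:main} in section \ref{s:main}, which also works out the case of two sites. Section \ref{s:conc} lists open questions. One proof, based on the representation theory of the Yangian, is deferred to the appendix.

\section{Spin chains with $\fo_N$ symmetry}\label{s:model}

\paragraph{The $R$-matrix.}
Let $N\geq5$, $V=\mathbb C^N$ and $\kappa=N/2-1$, so that $\kappa>1$. In a real orthonormal basis we set
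\begin{equation}
R(z)=1-\frac{P}{z}+\frac{Q}{z-\kappa},\qquad P=\sum_{i,j}e_{ij}\otimes e_{ji},\qquad Q=\sum_{i,j}e_{ij}\otimes e_{ij}.
\end{equation}
For odd $N$ this is the $R$-matrix of \cite{LPR} at $c=-1$, up to a change of basis. We define
\begin{equation}
\gamma(z)=\frac{\Gamma\big(\frac{z+1}{2\kappa}\big)}{\Gamma\big(\frac{z}{2\kappa}\big)},\qquad
q(z)=\frac{\gamma(z)}{\gamma(z+\kappa)},\qquad
\rho(z)=q(z)q(\kappa-z),\qquad s(z)=\frac{q(\kappa-z)}{q(\kappa+z)}.
\end{equation}
From $q(z)q(z+\kappa)=z/(z+1)$ one gets $\rho(z)=zs(z)/(z+1)$. In the strip $-1<\re z<\kappa+1$ the function $\rho$ is holomorphic, vanishes only at $0$ and $\kappa$, and tends to $1$ at infinity. The normalized $R$-matrix is
\begin{equation}
\sR(z)=-\rho(z)R(z)=-s(z)\,r(z).
\end{equation}
On traceless symmetric tensors, antisymmetric tensors and the invariant line, $r(z)$ has the eigenvalues
\begin{equation}\label{eq:eig}
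\frac{z-1}{z+1},\qquad 1,\qquad \frac{z+\kappa}{z-\kappa}.
\end{equation}
We denote by $\Pi$ the projector on traceless symmetric tensors, so that $R(-1)=2\Pi$ and $R(1)\Pi=0$. The matrix $\sR$ obeys the Yang--Baxter equation, commutes with $P$, and satisfies
\begin{equation}
\sR(0)=P,\qquad \sR(z)\sR(-z)=1,\qquad \sR(z)^{t_1}=\sR(\kappa-z),\qquad \sR(z)^\dagger=\sR(\bar z).
\end{equation}
Its expansion at the origin is $\cR(z):=P\sR(z)=1-zh+O(z^2)$, where
\begin{equation}\label{eq:h}
h=P-\frac Q\kappa-e_0,\qquad
e_0=1-\frac1\kappa\Big(\psi\big(\tfrac12+\tfrac1{2\kappa}\big)-\psi\big(\tfrac1{2\kappa}\big)+2\ln2\Big),\qquad \psi=\frac{\Gamma'}{\Gamma}.
\end{equation}

\paragraph{The finite chain.}
On a ring of $L$ sites the Hamiltonian is $H_L=\sum_{j=1}^Lh_{j,j+1}$. The monodromy and transfer matrices are
\[
T_a(z)=\sR_{aL}(z)\cdots\sR_{a1}(z),\qquad t(z)=\tr_aT_a(z).
\]
We write $T_{ij}(z)$ for the entries of $T$ in the auxiliary space. The properties of $\sR$ give
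\begin{gather}
\sR_{12}(z_1-z_2)T_1(z_1)T_2(z_2)=T_2(z_2)T_1(z_1)\sR_{12}(z_1-z_2),\label{eq:RTT}\\
T(z+\kappa)=\big(T(z)^{-1}\big)^{t},\qquad T(z)^\dagger=T(-\bar z)^{-1},\qquad T_{ij}(z)^\dagger=T_{ij}(\kappa-\bar z),\label{eq:cross}\\
T_a(z)=T_a(0)\,\cR_{L-1,L}(z)\cdots\cR_{12}(z)\,\cR_{a1}(z).\label{eq:stair}
\end{gather}
Here $t$ transposes the auxiliary space only. The operators $t(z)$ commute and are normal, $t(0)$ is the translation by one site, and $t(z)=t(0)(1-zH_L+O(z^2))$. A joint eigenvalue $\tau(z)$ thus has $|\tau(0)|=1$ and energy $E=-\tau'(0)/\tau(0)$.

\paragraph{The infinite chain.}
A translation invariant state $\omega$ on the local operators of the infinite chain is a \emph{ground state} if it minimizes $\omega(h)$. We use the following standard facts \cite{BR}. The minimum equals $\lim_L L^{-1}\min\operatorname{spec}H_L$. The translation invariant ground states form the closed convex hull of the ergodic ones. Distinct ergodic states are linearly independent. In an ergodic state, the variance of the average of a local operator over $L$ translations tends to $0$.

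\paragraph{Notations.}
We use the two strips
\[
\Sigma=\{0<\re z<\kappa\},\qquad \Sigma^+=\{-\tfrac12<\re z<\kappa+\tfrac12\}.
\]
For a local operator $A$, we write $\overline A$ for the average of its $L$ translates on the ring. Constants $C,c$ never depend on $L$.

\section{Properties of the monodromy matrix}\label{s:T}

\subsection{Bounds uniform in the length}

\begin{lemma}\label{lem:strip}
For $z\in\overline\Sigma$ one has $\|T_{ij}(z)\|\leq1$, and hence $\|t(z)\|\leq N$.
\end{lemma}
\begin{proof}
By \eqref{eq:cross}, on both boundary lines $T_{ij}(z)$ is an entry of a unitary matrix. For fixed $L$ it is holomorphic and bounded in $\overline\Sigma$. The three lines theorem gives the claim.
\end{proof}

Fusion allows us to go beyond the boundary of $\Sigma$.

\begin{lemma}\label{lem:fus}
On each compact subset of $-\frac12<\re z<\kappa-\frac12$,
\[
\|T_1(z+1)T_2(z)\|\leq C,\qquad \|T_1(z+1)T_2(z)\,\Pi_{12}\|\leq Ce^{-cL}.
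\]
\end{lemma}
\begin{proof}
Put $A=T_1(z+1)T_2(z)$ and $B=T_2(z)T_1(z+1)$. By \eqref{eq:RTT}, $R(1)A=BR(1)$ and $\Pi B=A\Pi$. So $A$ preserves the range of $\Pi$ and is block triangular. Each diagonal block is the ordered product of the corresponding one-site blocks.

For $\re z=-\frac12$, \eqref{eq:cross} gives $A^\dagger=PB^{-1}P$. Therefore
\[
A\Pi A^\dagger=\Pi,\qquad A^\dagger GA=G,\qquad G=-PR(1).
\]
The eigenvalues of $G$ on the three components are $0$, $2$ and $N/(\kappa-1)$. Thus both diagonal blocks are unitary, for scalar products which do not depend on $L$. The last relation in \eqref{eq:cross} shows that the entries of $A(\kappa-1-\bar z)$ are the adjoints of those of $PA(z)P$. Hence the diagonal blocks are also bounded for $\re z=\kappa-\frac12$, and so they are bounded in the whole strip.

At $z=0$ the one-site block on the range of $\Pi$ vanishes, because $\sR_{1j}(1)P_{2j}\Pi_{12}=P_{2j}\sR_{12}(1)\Pi_{12}=0$. So $A\Pi$ has a zero of order $L$, and the Schwarz lemma gives the second bound. The off-diagonal block of $A$ is a sum over a site $k$. Its $k$-th term is the product of the first diagonal block on the sites $>k$, a one-site operator, and the second diagonal block on the sites $<k$. This sum is bounded by a geometric series.
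\end{proof}

We cover $\Sigma^+$ by three strips. In $-\frac12<\re z<\kappa-1$ we attach to $z$ the \emph{left companion} $z+1$. In $1<\re z<\kappa+\frac12$ we attach the \emph{right companion} $z-1$. In $\Sigma$ we attach nothing. Companions always lie in $\Sigma$. A product of $m$ such strips is called a \emph{chart}.

\begin{coro}\label{cor:comp}
Multiply $T_1(z_1)\cdots T_m(z_m)$ on the left by the monodromy matrices of the left companions, and on the right by those of the right companions, each in its own auxiliary space. On compact subsets of a chart, the product is bounded uniformly in $L$.
\end{coro}
\begin{proof}
Using \eqref{eq:RTT}, bring each companion next to its partner. The $R$-matrices needed have arguments $z_i-z_j+\text{const}$ with $i\neq j$, so they are regular and invertible outside finitely many hyperplanes. There the bound follows from lemmas \ref{lem:strip} and \ref{lem:fus}. The maximum principle extends it across the hyperplanes.
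\end{proof}

\subsection{Locality near the origin}

We identify the site $L$ with a fixed site of the infinite chain. Let $\mathfrak A$ be the norm closure of the local operators on the half line which ends at this site. Further auxiliary spaces may be present as spectators.

\begin{lemma}\label{lem:loc}
There is $\epsilon>0$ with the following property. For a local $A\in\End V\otimes\mathfrak A$ and $|z|\leq\epsilon$, the operator $T(z)^{-1}AT(z)$ converges in norm as $L\to\infty$, uniformly in $z$, to an element $\alpha_z(A)$ of $1\otimes\mathfrak A$. For imaginary $z$ the limit exists for all $A\in\End V\otimes\mathfrak A$, and $\alpha_z$ is isometric. Moreover,
\begin{align}
t(z+\kappa)\,t(z)&=1+O\big((C|z|)^L\big),\label{eq:inv}\\
T_1(z+\kappa)\,T_2(z)&=t(z+\kappa)\,T_2(z)\,Q_{12}+O\big((C|z|)^L\big).\label{eq:cap}
\end{align}
\end{lemma}
\begin{proof}
The operator $A_0=T(0)^{-1}AT(0)$ acts on the last $k$ sites, for some $k$. By \eqref{eq:stair}, $T(z)^{-1}AT(z)=A_L$, where
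\[
A_l=\cR_{L-l,L-l+1}^{-1}\,A_{l-1}\,\cR_{L-l,L-l+1}
\]
and the site $0$ is the auxiliary space. For $l>k$, the operator $A_{l-2}$ commutes with $\cR_{L-l,L-l+1}=1+O(z)$. Hence $\|A_l-A_{l-1}\|\leq C|z|\,\|A_{l-1}-A_{l-2}\|$. This proves convergence when $C\epsilon\leq\frac12$. For imaginary $z$ the matrix $T(z)$ is unitary, and convergence extends to the norm closure.

Now take $A=e_{jk}$ in the auxiliary space, and let $a_{jk}$ be the corresponding $A_{L-1}$. It acts on the chain only, and $\sum_ja_{jj}=1$. We have
\[
(T^{-1})_{ij}\,T_{kl}=\delta_{il}\,a_{jk}+O\big((C|z|)^L\big).
\]
Since $(T(z)^{-1})_{ij}=T_{ji}(z+\kappa)$, this gives \eqref{eq:inv}. It also shows that both sides of \eqref{eq:cap} equal $\sum e_{ji}\otimes e_{ki}\,a_{jk}$, up to the stated error.
\end{proof}

\section{Ground state energy}\label{s:E}

Let $\mathcal C$ be the arc $|z|=\epsilon$, $|\arg z|\leq\pi/4$. We take $\epsilon<\frac12$, so that $\mathcal C\subset\Sigma$.

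\begin{lemma}\label{lem:low}
Every eigenvalue $\tau$ of the transfer matrix satisfies
\[
E\geq-C-c\,\ln\big(\max\nolimits_{\mathcal C}|\tau|/N\big).
\]
In particular $E\geq-C$.
\end{lemma}
\begin{proof}
The function $u=\ln|\tau|$ is subharmonic in the half disc $|z|<\epsilon$, $\re z>0$, and $u\leq\ln N$. On the diameter $|\tau(z)|^2=\tau(z+\kappa)\tau(z)$, so $u\leq C|z|^2$ there by \eqref{eq:inv}. Let $u_1$ be the bounded harmonic function equal to $C|z|^2$ on the diameter and to $\ln N$ on the half circle. Let $u_2$ be the harmonic measure of $\mathcal C$. Then
\[
u\leq u_1+u_2\ln\big(\max\nolimits_{\mathcal C}|\tau|/N\big).
\]
For small $x>0$ we have $u_1(x)\leq C'x$, since $u_1+C\re z^2$ vanishes on the diameter. Also $u_2(x)\geq cx$, by Hopf's lemma. It remains to use $u(x)=-Ex+O(x^2)$.
\end{proof}

The opposite bound requires one eigenvalue which is not small.

\begin{prop}\label{prop:PF}
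For each even $L$, the transfer matrix has an eigenvalue with $\tau(\kappa/2)\geq1$.
\end{prop}
The proof is given in appendix \ref{app}.

\begin{thm}\label{thm:E}
For even $L$, the lowest eigenvalue of $\sum_j(P-Q/\kappa)_{j,j+1}$ is $Le_0+O(1)$. Hence a translation invariant state is a ground state if and only if $\omega(h)=0$.
\end{thm}
\begin{proof}
By lemma \ref{lem:low}, it suffices to show that the eigenvalues $\tau_L$ of proposition \ref{prop:PF} have bounded energy. Any subsequence has a further subsequence converging in $\Sigma$ to some $\tau\not\equiv0$. Choose a small circle around $0$ on which $\tau(z+1)\neq0$. On it $\tau_L(z+1)\tau_L(z)$ is bounded by lemma \ref{lem:fus}, hence so is $\tau_L(z)$. Cauchy's formula then bounds $\tau_L'(0)$.
\end{proof}

\section{Functional relations for the density matrices}\label{s:fun}

\begin{defi}\label{def:adm}
A sequence of holomorphic functions $D_m:(\Sigma^+)^m\to\End V^{\otimes m}$, $m\geq0$, is \emph{admissible} if each $D_m$ is bounded on $\overline\Sigma{}^{\,m}$ and
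\begin{align}
&\cR_{j,j+1}(z_j-z_{j+1})\,D_m(\dots,z_j,z_{j+1},\dots)=D_m(\dots,z_{j+1},z_j,\dots)\,\cR_{j,j+1}(z_j-z_{j+1}),\label{eq:a}\\
&\tr_1D_m=D_{m-1}(z_2,\dots,z_m),\qquad \tr_mD_m=D_{m-1}(z_1,\dots,z_{m-1}),\label{eq:b}\\
&D_m\,\Pi_{j,j+1}=0\quad\text{when }z_j=z_{j+1}+1,\label{eq:c}\\
&D_m(z+\kappa,z,z_3,\dots,z_m)=D_{m-1}(z,z_3,\dots,z_m)_{2\dots m}\,Q_{12}.\label{eq:d}
\end{align}
\end{defi}

We show in this section that the density matrices of an ergodic ground state $\omega$ are the values at the origin of an admissible sequence. The first step is to approximate $\omega$ by almost eigenstates of the transfer matrix.

\begin{lemma}\label{lem:app}
There exist a sequence of lengths $L\to\infty$, translation invariant states $\langle\cdot\rangle_L$ on the rings, and a holomorphic function $\tau\not\equiv0$ on $\Sigma$ such that
\begin{equation}\label{eq:app}
\|\overline A-\omega(A)\|_L\to0,\qquad \|t(z)-\tau(z)\|_L\to0
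\end{equation}
for all local $A$ and all $z\in\Sigma$. Here $\|B\|_L^2=\langle B^\dagger B\rangle_L$.
\end{lemma}
\begin{proof}
Let $\omega_L$ be the restriction of $\omega$ to $L$ consecutive sites, viewed as a state on the ring, and put $\|B\|_\omega^2=\omega_L(B^\dagger B)$. Let $\mathcal O$ be the compact metrizable space of holomorphic functions on $\Sigma$ bounded by $N$. The spectral measure of the transfer matrix in the state $\omega_L$ is a probability measure $\mu_L$ on $\mathcal O$.

By theorem \ref{thm:E}, $\omega_L(H_L)\leq\|h\|$. Lemma \ref{lem:low} and Markov's inequality give a $\delta>0$ such that $\mu_L\{\max_{\mathcal C}|\tau|\geq\delta\}\geq\frac12$. We pass to a subsequence along which $\mu_L\to\mu$. The support of $\mu$ contains some $\tau\not\equiv0$.

Call a bounded sequence of operators $B$ \emph{typical} if $\|(\overline A-\omega(A))B\|_\omega\to0$ for all local $A$. By norm approximation the same then holds for quasi-local $A$. The identity is typical, by ergodicity. We claim that $t(z)B$ is typical whenever $B$ is typical and $z\in\Sigma$.

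Let $A$ be local and self-adjoint, and put $a(z)=\omega(\alpha_z(A))$. This function is holomorphic for $|z|<\epsilon$, and $a(0)=\omega(A)$. For small imaginary $z$, lemma \ref{lem:loc} gives $A\,t(z)=t(z)\alpha_z(A)+o(1)$. Averaging over translations, we find
\begin{equation}\label{eq:typ}
\|(\overline A-a(z))\,t(z)B\|_\omega\to0.
\end{equation}
The logarithm of the left side is subharmonic and bounded above in the half disc $|z|<\epsilon$, $\re z>0$. So \eqref{eq:typ} holds in this half disc.

Take first $B=1$. The left side of \eqref{eq:typ} is at least $|\im a(z)|\,\|t(z)\|_\omega$, and $\|t(z)\|_\omega$ has a positive limit whenever $\tau(z)\neq0$. Thus $a$ is real on an open set, and therefore equals the constant $\omega(A)$. For general typical $B$, Vitali's theorem now extends \eqref{eq:typ} to $\Sigma$. This proves the claim.

Since $t(z)^\dagger=t(\kappa-\bar z)$, the Stone--Weierstrass theorem shows that $f(t)$ is typical for every continuous function $f$ on $\mathcal O$. Take $f\geq0$ with $f(\tau)>0$, supported in a small neighbourhood of $\tau$. Consider the states $\omega_L(f(t)\,\cdot\,f(t))/\omega_L(f(t)^2)$, whose denominators have a positive limit. Shrinking the neighbourhood and passing to a diagonal sequence, we obtain \eqref{eq:app}. Averaging the states over translations does not affect \eqref{eq:app}.
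\end{proof}

The natural candidate for $D_m$ is the limit of $\langle T_1(z_1)\cdots T_m(z_m)\rangle_L/\prod_j\tau(z_j)$. But $\tau$ may have zeros. To show that they produce no poles, we bound all powers of this ratio at once.

\begin{prop}\label{prop:adm}
For every ergodic ground state $\omega$ there is an admissible sequence such that $D_m(0,\dots,0)$ is the density matrix of $\omega$ on $m$ consecutive sites.
\end{prop}
\begin{proof}
Fix $X\in\End V^{\otimes m}$ and write $\mathbf z=(z_1,\dots,z_m)$. Let $\mathbf T^I$ be the product $T_1(z_1)\cdots T_m(z_m)$ built on an interval $I$ of the chain. For $K\geq0$, let $\cT_K(\mathbf z)$ be the average of
\[
\tr_{1\dots m}\big(\mathbf T^{I_{K+1}}\,X\,\mathbf T^{I_K}\cdots X\,\mathbf T^{I_1}\big)
\]
over all ways of cutting the chain into consecutive intervals $I_1,\dots,I_{K+1}$. By translation invariance, $\langle\cT_1\rangle_L=\tr\big(X\langle T_1(z_1)\cdots T_m(z_m)\rangle_L\big)$.

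By lemma \ref{lem:strip}, $\|\cT_K\|\leq C^{K+1}$ on $\overline\Sigma{}^{\,m}$, with $C$ independent of $K$. By corollary \ref{cor:comp}, a bound of the same form holds on compact subsets of each chart, once $\cT_K$ is multiplied by the transfer matrices of the companions. Along a subsequence, the expectation values of these products converge locally uniformly, for all $m$, $K$, $X$ and all charts.

Divide each limit by the values of $\tau$ at the companions. By \eqref{eq:app}, the quotient equals $\lim\langle\cT_K(\mathbf z)\rangle_L$ at every point of $\overline\Sigma{}^{\,m}$ in the chart where these values are nonzero. So the quotients glue to a meromorphic function $G_K$ on $(\Sigma^+)^m$. The case $K=0$ shows that $\tau$ extends meromorphically to $\Sigma^+$ and that $G_0=\prod_j\tau(z_j)$.

Let now the $z_j$ be small and imaginary, and put $\widehat X=\alpha_{z_m}\cdots\alpha_{z_1}(X)$. Lemma \ref{lem:loc} gives $X\mathbf T^I=\mathbf T^I\widehat X+o(1)$ for long intervals, with $\widehat X$ placed at the end of $I$. Therefore
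\[
\cT_K(\mathbf z)=t(z_1)\cdots t(z_m)\,\big(\overline{\widehat X}\big)^K+o(1),
\]
and $G_K=\omega(\widehat X)^KG_0$ at generic such points. By the identity theorem, the meromorphic function $d=G_1/G_0$ satisfies
\[
d^{\,K}G_0=G_K\qquad\text{on }(\Sigma^+)^m,\quad\text{for all }K.
\]
Take the $K$-th root at a generic point and let $K\to\infty$. The bounds above show that $d$ is locally bounded, hence holomorphic, and that it is bounded on $\overline\Sigma{}^{\,m}$.

We define $D_m$ by $d=\tr(XD_m)$. By continuity $d=\omega(\widehat X)$ for all small imaginary $\mathbf z$. At $\mathbf z=0$ the operator $\widehat X$ is $X$ acting on the last $m$ sites, so $D_m(0,\dots,0)$ is the density matrix of $\omega$.

At generic points of $\overline\Sigma{}^{\,m}$ we have $D_m=\lim\langle T_1(z_1)\cdots T_m(z_m)\rangle_L/\prod_j\tau(z_j)$. Only a discrete set of values of each $z_j$ is excluded. Relations \eqref{eq:a}, \eqref{eq:b}, \eqref{eq:c} and \eqref{eq:d} thus follow from \eqref{eq:RTT}, \eqref{eq:app}, lemma \ref{lem:fus} and \eqref{eq:cap} respectively, by analytic continuation.
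\end{proof}

\section{Recurrence relations}\label{s:rec}

In this section $(D_m)$ is any admissible sequence.

\subsection{The reduced qKZ equation}

For $w=(z_k,\dots,z_m)$ we put
\[
M_a(z|w)=\sR_{am}(z-z_m)\cdots\sR_{ak}(z-z_k),\qquad\text{so that}\qquad M_a(z+\kappa|w)=\big(M_a(z|w)^{-1}\big)^{t_a}.
\]
By \eqref{eq:a}, conjugation by $M_a$ moves the space $a=k-1$ to the last position. Hence
\begin{equation}\label{eq:close}
\tr_a\big(M_a(z|w)\,D_m(\dots,z,w)\,M_a(z|w)^{-1}\big)=D_{m-1}(\dots,w).
\end{equation}
Under permutations of $w$, the matrix $M_a$ obeys the same exchange relation \eqref{eq:a} as $D_m$. So any statement about the first entry of $w$ holds for the other entries as well.

\begin{lemma}
For $|\re z|<\frac12$ and $w=(z_2,\dots,z_m)$,
\begin{equation}\label{eq:qKZ}
D_m(z+\kappa,w)=\big(M_1(z|w)\,D_m(z,w)\big)^{t_1}M_1(z+\kappa|w).
\end{equation}
In particular, $D_1$ is constant.
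\end{lemma}
\begin{proof}
Apply \eqref{eq:close} to the second space in \eqref{eq:d}, written for $D_{m+1}$, and use $\tr_2(A_2Q_{12}B_2)=A_1^{t_1}B_1^{t_1}$. For $m=1$ we get $D_1(z+\kappa)=D_1(z)^t$, so $D_1$ extends to a bounded entire function.
\end{proof}

From now on $z_2,\dots,z_m$ are distinct and imaginary. Solving \eqref{eq:qKZ} for $D_m(z,w)$ shows that it is also bounded for $-\frac38\leq\re z\leq0$.

\subsection{An auxiliary difference equation}

The poles produced by iterating \eqref{eq:qKZ} involve one contraction of $D_m$ which is not given by \eqref{eq:b}--\eqref{eq:d}. We determine it first. Let $m\geq2$, $w=(z_3,\dots,z_m)$ and $M_a=M_a(z|w)$. We define
\begin{equation}
Y(z)=\tr_{12}\big(M_2\,h_{12}\,D_m(z,z,w)\,M_2^{-1}\big),\qquad
W(z)=\tr_2\big(M_2\,\partial_zD_{m-1}(z,w)\,M_2^{-1}\big).
\end{equation}

\begin{prop}\label{prop:Y}
For $|\re z|<\frac12$,
\begin{equation}\label{eq:Y}
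Y(z+\kappa)=\tr_{12}\big(M_2\,D_m(z,z,w)\,h_{12}\,M_2^{-1}\big)=Y(z)+W(z).
\end{equation}
For $m=2$, $Y$ is the constant $\tr\big(hD_2(0,0)\big)$. For $m\geq3$ and $-\frac14<\re z<\kappa-\frac14$,
\begin{equation}\label{eq:Yint}
Y(z)=\tr_2\big(h_{23}D_{m-1}(z_3,w)_{2\dots m}\big)
+\frac1{2i\kappa}\int\limits_{-\frac14-i\infty}^{-\frac14+i\infty}\!\! W(\zeta)\Big(\cot\frac{\pi(\zeta-z)}\kappa-\cot\frac{\pi(\zeta-z_3)}\kappa\Big)d\zeta .
\end{equation}
\end{prop}
\begin{proof}
We first shift two arguments. Let $x,y$ be generic and close to $z$. Shift $x$ in $D=D_m(x,y,w)$ by \eqref{eq:qKZ}, exchange the first two spaces by \eqref{eq:a}, and shift $y$ by \eqref{eq:qKZ}. The factors $\sR(x-y+\kappa)$ and $\sR(y-x-\kappa)$ cancel, and we get
\[
D_m(y+\kappa,x+\kappa,w)_{21\dots}=\big(M_2(y)M_1(x)\sR_{12}(x-y)D\big)^{t_1t_2}M_1(x+\kappa)M_2(y+\kappa)\,\sR_{12}(y-x).
\]
Put $\widetilde M_a=(M_a^{-1})^{t_a}$. At $x=y=z$ the right side is $(M_1M_2D)^{t_1t_2}\widetilde M_2\widetilde M_1$. Consequently
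\[
Y(z+\kappa)=\tr_{12}\big(\widetilde M_1\,h_{12}\,(M_1M_2D)^{t_1t_2}\,\widetilde M_2\big).
\]
For matrices with noncommuting entries, and since $h$ is a symmetric numerical matrix, one checks on components that
\[
\tr_{12}\big(A_1^{t_1}h_{12}B^{t_1t_2}C_2^{t_2}\big)=\tr_{12}\big(A_1B\,h_{12}C_2\big).
\]
This gives the first equality in \eqref{eq:Y}. Differentiating \eqref{eq:a} at equal arguments gives $[h_{12},D]=\partial_1D-\partial_2D$. By \eqref{eq:b}, $\tr_1\partial_1D=0$ and $\tr_1\partial_2D=\partial_zD_{m-1}$. This gives the second equality.

In $-\frac12<\re z<\kappa$, the only poles of $M_2^{-1}$ are simple poles at $z=z_j+1$. The residue at $z_3+1$ has $\Pi_{23}$ as its left factor, so it is annihilated by \eqref{eq:c}. Thus $Y$ is holomorphic in this strip. The matrices $M_2^{\pm1}$ are bounded at infinity, and $W$ is bounded for $|\re z|\leq\frac14$ by Cauchy's estimate. With \eqref{eq:Y}, this shows that $Y$ is bounded for $-\frac14\leq\re z\leq\kappa-\frac14$.

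For $m=2$ we have $W=0$, so $Y$ is periodic and bounded, hence constant. For $m\geq3$, integrate $Y$ times the difference of cotangents along the boundary of the last strip. This shows that the integral term in \eqref{eq:Yint} equals $Y(z)-Y(z_3)$. Finally, $M_2=M_2(z_3|z_4,\dots,z_m)P_{23}$ at $z=z_3$. Conjugation by $P_{23}$ turns $h_{12}$ into $h_{13}$ and puts the space $2$ in third position. Tracing it out by \eqref{eq:close}, we find that $Y(z_3)$ is the first term of \eqref{eq:Yint}.
\end{proof}

\subsection{Recurrence for the density matrices}

Let $\varphi(u)=\gamma(\kappa+u)^2\gamma(2\kappa-u)^2$. In $\Sigma^+$ this function is holomorphic, has no zeros, and grows like $|u|^{2/\kappa}$. It satisfies $\varphi(u+\kappa)=s(u)^2\varphi(u)$. We introduce
\begin{equation}\label{eq:defF}
F(z)=\frac{D_m(z,z_2,\dots,z_m)\,M_1(z|z_2,\dots,z_m)^{-1}}{\prod_{j=2}^m\varphi(z-z_j)},\qquad
\cM(z)=r_{1m}(z-z_m)\cdots r_{12}(z-z_2).
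\end{equation}
Then \eqref{eq:qKZ} becomes an equation with rational coefficients,
\begin{equation}\label{eq:F}
F(z+\kappa)=\big(\cM(z)F(z)\cM(z)\big)^{t_1},
\end{equation}
which extends $F$ meromorphically to $\mathbb C$.

\paragraph{Poles.}
As for $Y$, relation \eqref{eq:c} removes the poles of $F$ at $z_j+1$. On the line $\re z=\kappa$, the function $F$ is regular by \eqref{eq:F}. So $F$ is holomorphic on $\overline\Sigma$.

By \eqref{eq:eig}, the only poles of $\cM$ with $\re z\geq0$ are the points $z_j+\kappa$. The only poles of $\cM^{-1}$ with $\re z\leq0$ are the points $z_j-\kappa$. Hence $F$ has at most double poles, located at
\begin{equation}\label{eq:poles}
z_j+k\kappa,\qquad 2\leq j\leq m,\quad k\in\mathbb Z\setminus\{0,1\}.
\end{equation}
All principal parts follow by \eqref{eq:F} from those at $z_j+2\kappa$ and $z_j-\kappa$. It suffices to compute these for $j=2$.

\paragraph{Principal parts.}
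Let $z=z_2+\eta$, $w=(z_3,\dots,z_m)$, $M_a=M_a(z|w)$ and $D=D_m(z,z_2,w)$. From \eqref{eq:qKZ} and \eqref{eq:F},
\begin{equation}\label{eq:pp}
\begin{aligned}
F(z+2\kappa)&=\frac{\big((M_1^{-1})^{t_1}\,r_{12}(\kappa+\eta)\,X_+\,r_{12}(\kappa+\eta)\big)^{t_1}}{\varphi(\kappa+\eta)\prod_{j\geq3}\varphi(z+2\kappa-z_j)},
&X_+&=\big(M_1\sR_{12}(\eta)D\big)^{t_1}(M_1^{-1})^{t_1},\\
F(z-\kappa)&=\frac{r_{12}(\kappa-\eta)\,X_-\,r_{12}(\kappa-\eta)\,M_1^{t_1}}{\varphi(\eta)\prod_{j\geq3}\varphi(z-\kappa-z_j)},
&X_-&=M_1^{t_1}\big(D\,\sR_{12}(-\eta)M_1^{-1}\big)^{t_1}.
\end{aligned}
\end{equation}
The denominators are regular and nonzero at $\eta=0$. The residue of $r_{12}$ at $\kappa$ is proportional to $Q=Q_{12}$. So the principal parts involve only $QX_\pm$ and $X_\pm Q$ at order $\eta^0$, and $QX_\pm Q$ up to order $\eta^1$.

We use the identities
\[
QB^{t_1}=Q\,\tr_1(P_{12}B),\qquad B^{t_1}Q=\tr_1(BP_{12})\,Q,\qquad A_1^{t_1}Q=A_2Q,\qquad QA_1^{t_1}=QA_2.
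\]
They give
\begin{align*}
QX_+&=QM_2\tr_1\big(\cR_{12}(\eta)D\big)(M_1^{-1})^{t_1},&
X_+Q&=\big[\tr_2\big(M_2\cR_{12}(\eta)DM_2^{-1}\big)\big]_2\,Q,\\
X_-Q&=M_1^{t_1}\tr_1\big(D\cR_{12}(-\eta)\big)M_2^{-1}Q,&
QX_-&=Q\,\big[\tr_2\big(M_2D\cR_{12}(-\eta)M_2^{-1}\big)\big]_2,
\end{align*}
where $[\cdot]_2$ moves an operator from the space $1$ to the space $2$. Write $D'=D_{m-1}(z_2,w)_{2\dots m}$. By \eqref{eq:b}, \eqref{eq:close} and \eqref{eq:Y},
\begin{equation}\label{eq:contr}
\begin{aligned}
QX_+&=QM_2D'(M_1^{-1})^{t_1}+O(\eta),&\qquad X_+Q&=D'Q+O(\eta),\\
X_-Q&=M_1^{t_1}D'M_2^{-1}Q+O(\eta),& QX_-&=QD'+O(\eta),
\end{aligned}
\end{equation}
\begin{equation}\label{eq:contr2}
\begin{aligned}
QX_+Q&=Q\big(\tr_2(M_2D'M_2^{-1})-\eta\,Y(z_2)\big)+O(\eta^2),\\
QX_-Q&=Q\big(\tr_2(M_2D'M_2^{-1})+\eta\,Y(z_2)+\eta\,W(z_2)\big)+O(\eta^2).
\end{aligned}
\end{equation}
Thus every principal part of $F$ is an explicit linear expression in $D_{m-1}$ and $Y$. It remains to recover $F$ from its principal parts.

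\begin{prop}\label{prop:F}
For every sufficiently large integer $p$,
\begin{equation}\label{eq:ML}
F(z)=\lim_{\Lambda\to+\infty}\ \sum_{j=2}^m\ \sum_{k\in\mathbb Z\setminus\{0,1\}}\ \operatorname*{Res}_{\zeta=z_j+k\kappa}\ \frac{F(\zeta)}{z-\zeta}\Big(1+\frac{i(\zeta-z)}{\Lambda}\Big)^{-p}.
\end{equation}
\end{prop}
\begin{proof}
Since $D_m$ is bounded, $F(z)=O(|z|^{-2(m-1)/\kappa})$ in $\overline\Sigma$. Away from the poles, $\|\cM(z)^{\pm1}\|\leq1+C/|z|$, and $t_1$ preserves the Hilbert--Schmidt norm. Iterating \eqref{eq:F}, we obtain two estimates. First, $F$ grows at most polynomially on a sequence of large squares avoiding the poles. Second, $F$ tends to $0$ at infinity in the sector $|\re z|\leq|\im z|$, because there the product of the $O(|z|)$ factors $1+C/|z|$ is bounded.

By the first estimate, for large $p$ the residues of the function of $\zeta$ in \eqref{eq:ML} add up to zero. The residue at $\zeta=z$ is $-F(z)$. The residue at $\zeta=z+i\Lambda$ is at most a constant times the maximum of $\|F\|$ on the circle of radius $\Lambda/2$ around this point. It tends to $0$ by the second estimate.
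\end{proof}

A holomorphic function on $(\Sigma^+)^m$ is determined by its values at distinct imaginary points. By induction on $m$, propositions \ref{prop:Y} and \ref{prop:F} therefore give the following.

\begin{coro}\label{cor:uni}
An admissible sequence is determined by the constant matrix $D_1$ and the number $\tr\big(hD_2(0,0)\big)$. It vanishes if both of them vanish.
\end{coro}

\section{Correlation functions of the ground state}\label{s:main}

\subsection{Any number of sites}

\begin{thm}\label{thm:main}
Let $N\geq5$.
\begin{enumerate}
\item[(i)] The infinite chain with Hamiltonian $\sum_j(P-Q/\kappa)_{j,j+1}$ has exactly one translation invariant ground state $\omega$. It is $O(N)$ invariant and has energy $e_0$ per site.
\item[(ii)] There is exactly one admissible sequence with $D_1=1/N$ and $\tr\big(hD_2(0,0)\big)=0$. For every operator $X$ on $m$ consecutive sites,
\[
\omega(X)=\tr\big(X\,D_m(0,\dots,0)\big).
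\]
\item[(iii)] The function $D_m$ is obtained from the preceding ones by \eqref{eq:defF} and \eqref{eq:ML}. The residues are given by \eqref{eq:F} and \eqref{eq:pp}--\eqref{eq:contr2}, where $Y=0$ for $m=2$ and $Y$ is the integral \eqref{eq:Yint} for $m\geq3$.
\end{enumerate}
\end{thm}
\begin{proof}
By proposition \ref{prop:adm}, each ergodic ground state has an admissible sequence. By theorem \ref{thm:E}, this sequence satisfies $\tr(hD_2(0,0))=0$. Admissible sequences form a vector space. So by corollary \ref{cor:uni}, a linear combination of ergodic ground states vanishes as soon as its one-site density matrix does. Since distinct ergodic states are linearly independent, there are at most $N^2$ ergodic ground states.

The connected group $SO(N)$ permutes these finitely many states continuously, so it fixes each of them. Hence each has $D_1=1/N$, and by corollary \ref{cor:uni} they all coincide. Thus the translation invariant ground state is unique, and in particular $O(N)$ invariant. This proves (i) and (ii). Part (iii) is the content of section \ref{s:rec}.
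\end{proof}

\begin{coro}
Any translation invariant states on rings of length $L\to\infty$ whose energy per site tends to $e_0$ converge to $\omega$ on all local operators. This applies in particular to the normalized projectors on the lowest eigenspace of $H_L$, for $L$ of either parity.
\end{coro}
\begin{proof}
Every limit point is a translation invariant ground state.
\end{proof}

\subsection{Two sites}

For $m=2$ the relations can be solved in closed form, as was done in \cite{Rib} assuming analyticity. We give a short derivation, which is now unconditional.

\begin{prop}
Let $\ell(y)=\ln\rho(\kappa/2+iy)$. Then $\omega(P_{12})=e_0+\omega(Q_{12})/\kappa$, and
\begin{equation}\label{eq:Q}
\omega(Q_{12})=\pi\kappa\,\Gamma\big(1+\tfrac1\kappa\big)^2\int_0^\infty
\frac{\ell'(y)\,\tanh(\pi y/\kappa)}{\big|\Gamma\big(\frac12+\frac{1+iy}\kappa\big)\big|^2\cosh(\pi y/\kappa)}\,dy .
\end{equation}
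\end{prop}
\begin{proof}
The first formula says that $\omega(h)=0$. By uniqueness, $D(u)=D_2(u,0)$ is $O(N)$ invariant. The function $\tr\big(D(u)\sR(u)^{-1}\sR'(u)\big)$ is holomorphic and bounded on $\overline\Sigma$. By \eqref{eq:qKZ} it changes sign under $u\to u+\kappa$, so it vanishes. With $b=\tr(QD)$, this reads
\[
\frac{s'(u)}{s(u)}+\frac{2\tr(\Pi D(u))}{u^2-1}-\frac{2\kappa\,b(u)}{N(u^2-\kappa^2)}=0 .
\]
Take the trace of \eqref{eq:qKZ} against $Q$, and eliminate $\tr(\Pi D)$ by this relation. For $\beta(u)=ub(u)/(u^2-\kappa^2)$ we find
\[
\beta(u+\kappa)=\frac{u+\kappa+1}{u-1}\,\beta(u)-(u+\kappa+1)\frac{\rho'(-u)}{\rho(-u)} .
\]

A common imaginary shift of all arguments preserves admissibility. By proposition \ref{prop:Y} it also preserves the data of corollary \ref{cor:uni}. So $D_2$ depends only on $z_1-z_2$, and $b$ is holomorphic and bounded for $|\re u|\leq\kappa$. Put
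\[
g(u)=\Gamma\big(1+\tfrac{1+u}\kappa\big)\Gamma\big(1+\tfrac{1-u}\kappa\big)\sin\tfrac{\pi u}\kappa .
\]
Then $k=\beta/g$ is holomorphic and tends to $0$ at infinity in $|\re u|\leq\kappa/2$, and
\[
k\big(\tfrac\kappa2+iy\big)-k\big(-\tfrac\kappa2+iy\big)=\frac{-i\kappa\,\ell'(y)}{\big|\Gamma\big(\frac12+\frac{1+iy}\kappa\big)\big|^2\cosh(\pi y/\kappa)} .
\]
Integrate $k(u)\cot(\pi u/\kappa)$ along the boundary of this strip. Since $b(0)=-\pi\kappa\,\Gamma(1+1/\kappa)^2k(0)$, we obtain \eqref{eq:Q}.
\end{proof}

The case $N=4$ is outside our theorem, but it provides a check. The chain then splits into two XXX chains, so one expects $\omega(Q_{12})=(2\ln2)^2\approx1.92$. Numerical evaluation of \eqref{eq:Q} at $\kappa=1$ gives $1.92$.

\section{Conclusion}\label{s:conc}

We have established the thermodynamic limit of all equal time correlation functions of the $\fo_N$ chain at zero temperature, and given a recurrence which computes them. Several questions remain open.

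The recurrence works at distinct spectral parameters, and the homogeneous limit has to be taken at the end. A closed multiple integral for $D_m$ would be a better starting point for long distance asymptotics, about which we have proved nothing. By corollary \ref{cor:uni}, a candidate formula, for instance one suggested by vertex operators, can now be proved by checking definition \ref{def:adm} and two initial values.

We used $\kappa>1$ in lemma \ref{lem:fus}, which leaves out the cases $N=3,4$ related to $\gl_2$. The estimates of sections \ref{s:T} to \ref{s:fun} rest on unitarity, crossing and fusion, and we expect analogues for the $\gl_N$ and $\mathfrak{sp}_{2n}$ chains. At nonzero temperature or magnetic field, the density matrices are no longer expected to be holomorphic in the whole strip. Formulas for scalar products such as those of \cite{LPR} may be needed there, as well as for time dependent correlation functions.

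\appendix

\section{Proof of proposition \ref{prop:PF}}\label{app}

\paragraph{Modules and transfer matrices.}
We consider finite dimensional modules $U$ of the extended Yangian of $\fo_N$ \cite{AMR}, with scalar factors allowed. Such a module is given by a Lax operator $\mathcal L(v)=\sum\mathcal L_{ij}(v)\otimes e_{ij}$ on $U\otimes V$, and tensor products are formed by $\mathcal L_{ij}=\sum_k\mathcal L_{ik}\otimes\mathcal L_{kj}$. The module $V(z)$ has $\mathcal L(v)=\sR(z-v)$. We only need subquotients of tensor products of the $V(z)$ with $z\in\overline\Sigma$.

The transfer matrix $t_U=\tr_U\big(\mathcal L_L(0)\cdots\mathcal L_1(0)\big)$ is additive over composition factors and multiplicative under tensor products. The Grothendieck ring is commutative, so $t_U$ commutes with $t(z)$.

Let $n=\lfloor(N-1)/2\rfloor$. For $0\leq a\leq n$, let $U_a(x)$ be the composition factor of
\begin{equation}\label{eq:string}
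V\big(\tfrac\kappa2+x-\tfrac{a-1}2\big)\otimes V\big(\tfrac\kappa2+x-\tfrac{a-3}2\big)\otimes\dots\otimes V\big(\tfrac\kappa2+x+\tfrac{a-1}2\big)
\end{equation}
which contains $\bigwedge^aV$. In terms of Kirillov--Reshetikhin modules, $U_a=W^{(a)}_1$ for $1\leq a<n$. The last one is $U_n=W_2^{(n)}$ for odd $N$, and $U_n=W_1^{(n)}\otimes W_1^{(n+1)}$ for even $N$. Put $\delta_a=\frac12$, except that $\delta_n=\frac14$ for odd $N$. We use the following known facts.
\begin{enumerate}
\item[(F1)] For $0\leq y<\delta_a$, the module $U_a(x+y)\otimes U_a(x-y)$ is irreducible.
\item[(F2)] For $1\leq a<n$, the module $U_{a-1}(x)\otimes U_{a+1}(x)$ is irreducible, and it is a composition factor of $U_a(x+\frac12)\otimes U_a(x-\frac12)$.
\item[(F3)] With $\sigma=\frac12-\delta_n$, the module $U_{n-1}(x+\sigma)\otimes U_{n-1}(x-\sigma)$ is a composition factor of $U_n(x+\delta_n)\otimes U_n(x-\delta_n)$.
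\end{enumerate}
Fact (F1) is read off from the poles of the normalized $R$-matrices \cite{Chari,KKK,Oh}. Facts (F2) and (F3) are part of the $T$-system, whose terms are irreducible \cite{Nak,Her}; see \cite{KNS} for its form in types $B$ and $D$. These results pass from quantum affine algebras to Yangians by \cite{GTL}.

No scalar factor is missing in (F2) and (F3). Such a factor is fixed by the central character, which depends only on the multiset of spectral parameters in \eqref{eq:string}. In (F2) the two multisets agree. In (F3) they differ by a pair $\{x,x+\kappa\}$, and $V(x)\otimes V(x+\kappa)$ has a one dimensional subquotient with $\mathcal L=1$, by \eqref{eq:cross}.

\paragraph{Hermitian modules.}
The conjugate of a module is obtained by replacing $\mathcal L_{ij}(v)$ with $\mathcal L_{ij}(-\bar v)^\dagger$. Conjugation respects tensor products and sends $V(z)$ to $V(\kappa-\bar z)$. It therefore sends $U_a(x)$ to $U_a(-\bar x)$. We call a module \emph{Hermitian} if, for some scalar product, all $\mathcal L_{ij}(v)$ with imaginary $v$ are self-adjoint.

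\begin{lemma}\label{lem:herm}
For imaginary $x$, $1\leq a\leq n$ and $0\leq y\leq\delta_a$, the module $U_a(x)$ and all composition factors of $U_a(x+y)\otimes U_a(x-y)$ are Hermitian.
\end{lemma}
\begin{proof}
The module $U_1(x)$ is Hermitian. Suppose that $U_a(x)$ is Hermitian. For $y<\delta_a$, the irreducible module $U_a(x+y)\otimes U_a(x-y)$ is isomorphic to its conjugate $U_a(x-y)\otimes U_a(x+y)$. The intertwiner normalized on the highest vector is unique. So it depends continuously on $y$ and defines a nondegenerate invariant Hermitian form. This form is positive at $y=0$, hence for all $y<\delta_a$.

In orthonormal bases the operators $\mathcal L_{ij}(v)$ stay bounded as $y\to\delta_a$, since $\tr\mathcal L_{ij}(v)^2$ does. Up to an explicit scalar factor they are polynomials in $v$ of bounded degree. So a subsequence converges to a Hermitian module. This module has the same traces as the tensor product at $y=\delta_a$, hence the same composition factors. These factors are therefore Hermitian.

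For $a<n$, it follows from (F2) that $U_{a-1}(x)\otimes U_{a+1}(x)$ is Hermitian. Each of its two factors is isomorphic to its conjugate, and so carries a nondegenerate invariant Hermitian form. By irreducibility the product of these forms is definite. Hence both forms are definite, and $U_{a+1}(x)$ is Hermitian.
\end{proof}

\paragraph{A positive eigenvector.}
Let $L=2l$. Folding the ring identifies $V^{\otimes L}$ with $\End V^{\otimes l}$. If $U$ is Hermitian, reversing a product of operators $\mathcal L_{ij}(0)$ gives its adjoint. So $t_U$ becomes the completely positive map
\[
t_U(X)=\sum_{p,q}K_{pq}\,X\,K_{pq}^\dagger ,
\]
where the $K_{pq}$ are the entries, in the space $U$, of the monodromy matrix of one half of the ring.

Consider $\int_0^1t(\kappa/2+iy)\,dy$. Its operators $K_{pq}$ span all entries $T_{pq}(z)$ of the half chain. These generate $\End V^{\otimes l}$, because $T_a(0)=P_{a1}t(0)$. So the map is irreducible. By the Perron--Frobenius theorem of \cite{EHK}, its spectral radius is a simple eigenvalue, with a positive definite eigenvector $\Xi$. All $t_U$ commute with this map, so $\Xi$ is a common eigenvector.

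If $U$ is Hermitian, the eigenvalue of $t_U$ on $\Xi$ is nonnegative. It is zero only if all $K_{pq}$ vanish. In that case each $\mathcal L_{ij}(0)$ is nilpotent and self-adjoint, so $\mathcal L(0)=0$.

\paragraph{End of the proof.}
Let $\tau_a(x)$ be the eigenvalue of $t_{U_a(x)}$ on $\Xi$. For $|\re x|\leq\delta_a$, the spectral parameters in \eqref{eq:string} lie in $\overline\Sigma$. So $\tau_a$ is holomorphic in this strip, and it tends to $\dim U_a$ at infinity. Moreover $\tau_a(-\bar x)=\overline{\tau_a(x)}$ and $\tau_0=1$.

We show that $\tau_a$ has no zero for $|\re x|<\delta_a$. Let $\pm\varepsilon_i$ be the nonzero weights of $V$, and put $\mu=\varepsilon_2+\dots+\varepsilon_{a+1}$, with $\varepsilon_{n+1}=0$ for odd $N$. This is a weight of $\bigwedge^aV$. Tensors of weight $\mu$ in $V^{\otimes a}$ have no factor of weight $\pm\varepsilon_1$. Consider the diagonal entry of $\mathcal L(0)$ associated with the vector of weight $\varepsilon_1$. It preserves weights, so on these tensors the terms with $P$ and $Q$ do not contribute. It therefore acts on them as the product of the numbers $-\rho(z)$ over the parameters $z$ in \eqref{eq:string}. This product is nonzero, since these parameters lie in $\Sigma$.

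Taking a diagonal matrix element on a product of two vectors of weight $\mu$, we see that $U_a(x+y)\otimes U_a(x-y)$ has $\mathcal L(0)\neq0$ for imaginary $x$ and $0\leq y<\delta_a$. This module is Hermitian, by (F1) and lemma \ref{lem:herm}. Hence $|\tau_a(x+y)|^2>0$. In particular $\tau_a>0$ on the imaginary axis.

At $y=\delta_a$, each composition factor contributes a nonnegative number. So (F2) and (F3) give, for imaginary $x$,
\[
|\tau_a(x\pm\tfrac12)|^2\geq\tau_{a-1}(x)\,\tau_{a+1}(x)>0\quad(1\leq a<n),\qquad
|\tau_n(x\pm\delta_n)|\geq|\tau_{n-1}(x+\sigma)|>0 .
\]
Thus $\ln|\tau_a|$ is bounded and harmonic in $|\re x|\leq\delta_a$. Its infimum $\nu_a$ equals its infimum on the boundary, and we get
\[
\nu_0=0,\qquad 2\nu_a\geq\nu_{a-1}+\nu_{a+1}\quad(1\leq a<n),\qquad \nu_n\geq\nu_{n-1}.
\]
The increments $\nu_a-\nu_{a-1}$ are nonincreasing, and the last one is nonnegative. Hence $\nu_1\geq0$. Since $\tau_1(0)$ is the eigenvalue of $t(\kappa/2)$ on $\Xi$, the proposition follows.\qed

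\end{document}
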